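\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\cO}{\mathcal O}
\newcommand{\tens}{\otimes}
\newcommand{\sm}{\wedge}
\newcommand{\he}{\simeq}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Topological equivalences over fields and without torsion}
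\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct arbitrarily large finite families of smooth and proper dgas
over $\Z$, with torsion-free homology, which are equivalent as
$MU$-algebras but are pairwise not dg Morita equivalent. For a prime $p$
chosen in advance, the same holds after tensoring with any field of
characteristic $p$. This answers two questions of Dugger and Shipley and
proves a conjecture of Bay{\i}nd{\i}r and Land. We also find the exact
range of degrees in which a connective dga with torsion-free homology is
determined by its ring spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential graded algebra (dga) has an underlying ring spectrum, and two
dgas are called \dfn{topologically equivalent} when these ring spectra are
weakly equivalent. Dugger and Shipley \cite{DS} discovered that this relation
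is strictly coarser than quasi-isomorphism. Their examples all have
$H_0=\Z/p$, and they exploit the different ways in which a dga over $\Z$ can
kill $p$. This led to two questions \cite[5.8]{DS}.

\smallskip\noindent
{\it Question 1.} Can dgas with torsion-free homology be topologically
equivalent without being quasi-isomorphic?

\smallskip\noindent
{\it Question 2.} Can dgas over a field $F$ be topologically equivalent
without being quasi-isomorphic over $F$?

\smallskip
Bay{\i}nd{\i}r \cite{Ba1} answered the $E_\infty$ analog of Question 2. His
examples are told apart by Dyer--Lashof operations, which are not available
for associative dgas. In \cite{Ba2} he showed that the two relations agree
for several classes of dgas which lift to the sphere. More recently
Bay{\i}nd{\i}r and Land \cite{BL} found infinitely many dgas over $\Z$, with
homology $\Fp[x]$, in a single topological equivalence class. These become
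distinct again as algebras over the complex cobordism spectrum $MU$. Call two
dgas \dfn{$MU$-equivalent} if they are weakly equivalent as $MU$-algebras;
this relation lies between quasi-isomorphism and topological equivalence. It
is conjectured in \cite[Section 1.2]{BL} that there are $MU$-equivalent dgas
which are not quasi-isomorphic.

In this paper we answer both questions affirmatively and prove the
conjecture. One family of examples does all three.

\subsection{Smooth and proper examples}
Call a dga $T$ \dfn{directed} if its underlying abelian group is free of
finite rank and there are orthogonal idempotent $0$-cycles $e_1,\dots,e_l$,
with sum $1$, such that $e_iTe_i=\Z e_i$ and $e_iTe_j=0$ for $i>j$. Such a
dga is smooth and proper, and the modules $e_iT$ form a full exceptional
collection. Our main result is the following.

\begin{thm}\label{th:main}
Let $p$ be a prime, $m\geq 2p+1$ and $n\geq 2$. There are directed dgas
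$C_1,\dots,C_n$, whose homology is torsion-free and concentrated in degrees
$0$ and $m$, such that $C_1$ has zero differential and the following hold
whenever $k$ is $\Z$ or a field of characteristic $p$.
\begin{enumerate}[(a)]
\item The dgas $C_i\tens k$ are all $MU$-equivalent, and hence topologically
equivalent.
\item No two of them are dg Morita equivalent over $k$. In particular no two
are quasi-isomorphic over $k$.
\item If $k$ is a perfect field, no two of them are dg Morita equivalent even
over $\Z$.
\end{enumerate}
\end{thm}

So a single stable $\infty$-category can carry any finite number of
inequivalent smooth and proper $\Fp$-linear structures, and likewise over
$\Z$.

The examples of \cite[5.1]{DS} come from a class in Hochschild cohomology
which dies in topological Hochschild cohomology. We need a class which dies
already over $MU$. The main observation is that every finite-dimensional
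$\Fp$-algebra which does not lift to $\Z/p^2$ has one. If the algebra does
lift to $\Z[\sqrt p]$, the class can be moved to a torsion-free ring. Working
over $MU$ then gives the examples over fields as well, because tensoring with
a field preserves $MU$-equivalences.

\subsection{Small examples}
The dgas in Theorem~\ref{th:main} have large rank, and we do not claim that
the bound on $m$ is optimal. For Question 1 alone there is a sharp result.

\begin{thm}\label{th:sharp}
Let $p$ be a prime.
\begin{enumerate}[(a)]
\item Topologically equivalent $\Z_{(p)}$-dgas whose homology is torsion-free
and lies in degrees $0,\dots,2p-2$ are quasi-isomorphic. The same holds for
$\Z$-dgas and the degrees $0,1,2$.
\item There are two topologically equivalent dgas, with $H_0=\Z[\sqrt p]$,
$H_{2p-1}\iso\Z^4$ and no other homology, which are not quasi-isomorphic even
after localizing at $p$.
\end{enumerate}
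\end{thm}

\subsection{Ground rings and model categories}
By \cite[1.7]{DS}, topological equivalence and quasi-isomorphism agree over
$\Q$. Theorem~\ref{th:main} supplies the converse, and shows exactly when the
two tilting theorems \cite[1.4, 1.5]{DS} describe the same relation.

\begin{cor}\label{co:ground}
For a commutative ring $k$ the following are equivalent:
\begin{enumerate}[(1)]
\item $k$ is a $\Q$-algebra;
\item topologically equivalent $k$-dgas are always quasi-isomorphic over $\Z$;
\item whenever two $k$-dgas have Quillen equivalent module categories, these
are additively Quillen equivalent.
\end{enumerate}
Moreover, the answer to Question 2 is yes for every field other than $\Q$.
\end{cor}

\subsection{Organization}
Section~\ref{se:background} collects background. In
Section~\ref{se:nolift} we write down an algebra which lifts to
$\Z[\sqrt p]$ but not to $\Z/p^2$, and in Section~\ref{se:null} we use it to
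produce cohomology classes. Theorem~\ref{th:main} is proved in
Section~\ref{se:examples}, Theorem~\ref{th:sharp} in Section~\ref{se:small},
and Corollary~\ref{co:ground} in Section~\ref{se:ground}. A reader who only
wants the answer to Question 1 needs just Lemma~\ref{le:shift} and
Example~\ref{ex:small}.

\subsection{Notation and terminology}
Dgas are associative, unital and homologically graded, and are over $\Z$
unless another ring is named. Using \cite{S} we identify $k$-dgas with
$Hk$-algebras, and we omit the letter $H$. Ring spectra and their modules are
treated $\infty$-categorically, as in \cite{HA}, so smash products are
derived. The maps $S\to MU\to\Z$ are the unit and the zeroth Postnikov
section; both are maps of commutative ring spectra. An undecorated $\tens$ is
over $\Z$. A \dfn{lattice} is a free abelian group of finite rank. The prime
$p$ is fixed throughout.

\section{Background on Hochschild cohomology}\label{se:background}

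In this section we fix notation for Hochschild groups over the three ground
rings $S$, $MU$ and $\Z$, and recall how they are related.

\subsection{Change of ground ring}
Let $R$ be one of $S$, $MU$, $\Z$. For a dga $A$ and a bimodule $M$, put
\[
\THH^R(A;M)=M\sm_{A\sm_RA^{op}}A,\qquad
\THH_R^q(A,M)=[A,\Sigma^qM]_{A\sm_RA^{op}}.
\]
When $R=\Z$ we write $\HH_q(A;M)$ and $\HH^q(A,M)$ for the resulting groups.
These are the derived Hochschild groups, also called Shukla groups. The usual
Hochschild complexes compute them when $A$ is a ring which is free over $\Z$.
For any ring $A$ and ordinary bimodule $M$, the group $\HH^2(A,M)$ classifies
square-zero ring extensions of $A$ by $M$, not necessarily additively split
\cite{Sh,BP}.

Let $B$ be an $\Fp$-algebra and $N$ an ordinary $B$-bimodule. Then
$\THH^R(B;N)$ is a module over the commutative ring spectrum
$\THH^R(\Fp)=\THH^R(\Fp;\Fp)$, naturally in $R$, $B$ and $N$. For a map
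$R\to R'$ between our ground rings it is therefore a module over
$\THH^R(R';\Fp)$, and
\begin{equation}\label{eq:base}
\Fp\sm_{\THH^R(R';\Fp)}\THH^R(B;N)\he\THH^{R'}(B;N).
\end{equation}
Indeed, this holds in each simplicial degree of the cyclic bar constructions.

If $B$ is finite-dimensional, $B^\vee=\Hom(B,\Fp)$, and $A\to B$ is a ring
map, then adjunction gives an isomorphism
\begin{equation}\label{eq:dual}
\THH_R^q(A,B)\iso\Hom\bigl(\pi_q\THH^R(A;B^\vee),\Fp\bigr),
\end{equation}
natural in $A$ and $R$.

\begin{defn}
A class in $\HH^q(A,M)$ is \dfn{$R$-null} if its image in $\THH_R^q(A,M)$ is
zero.
\end{defn}

\begin{lemma}\label{le:closure}
Let $c\in\HH^q(A,M)$ be $R$-null. Then so are
\begin{enumerate}[(a)]
\item its restriction along any map $A'\to A$;
\item its composite with any map $M\to\Sigma^jM'$ in the derived category of
bimodules;
\item the class $\Mat_l(\Z)\tens c\in\HH^q(\Mat_l(A),\Mat_l(M))$.
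\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis says that $c\colon A\to\Sigma^qM$ is null as a map of
$A\sm_RA^{op}$-modules. A null map stays null after restricting scalars or
composing with other maps, which gives (a) and (b). It also stays null after
smashing over $S$ with the ring spectrum of $l\times l$ matrices over $S$,
which gives (c).
\end{proof}

\subsection{Morita equivalence}\label{se:morita}
Two $k$-dgas $C$ and $D$ are \dfn{dg Morita equivalent over $k$} if $D$ is
quasi-isomorphic over $k$ to the derived endomorphism dga of a compact
generator of the derived category of $C$. This relation is preserved by
derived extension of scalars. The derived Hochschild cohomology
$\HH_k^*(C)=\HH^*_k(C,C)$, as a graded $k$-algebra, is an invariant of it
\cite{K,T}. For $k=\Z$ the relation holds if and only if the model categories
of modules are additively Quillen equivalent \cite[7.2(b)]{DS}.

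A directed dga $T$ is \dfn{smooth}, meaning that it is perfect as a
$T\tens T^{op}$-module. To see this, write $T=\Delta\oplus J$ with
$\Delta=\bigoplus\Z e_i$ and $J=\bigoplus_{i<j}e_iTe_j$. The normalized bar
resolution relative to $\Delta$ has terms
$T\tens_\Delta J^{\tens_\Delta j}\tens_\Delta T$. Each is perfect, and they
vanish for $j\geq l$.

\section{An algebra which does not lift}\label{se:nolift}

A \dfn{lift} of an $\Fp$-algebra $B$ to $\Z/p^2$ is a flat $\Z/p^2$-algebra
$\tilde B$ with $\tilde B/p\iso B$. In this section we encode the equation
$x^2=p$ in the associative law of an algebra. The device is von Staudt's
arithmetic of points and lines, which is used for similar purposes in Mn\"ev's
universality theorem and in \cite{V}.

\begin{prop}\label{pr:nolift}
There is a $\Z[\sqrt p]$-algebra $B_1$, free of finite rank as a module, such
that $B=B_1/\sqrt p\,B_1$ has no lift to $\Z/p^2$.
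\end{prop}

\begin{proof}
Write $\cO_1=\Z[\sqrt p]$ and $\Xi=\{0,1,\dots,p,\sqrt p\}\subset\cO_1$. By
the \emph{points} we mean the following vectors in $\cO_1^3$:
\[
(x,y,1)\quad(x,y\in\Xi),\qquad(1,0,0),\quad(0,1,0),\quad(1,1,0).
\]
By the \emph{lines} we mean the following linear forms in the coordinates
$X,Y,Z$:
\[
X-xZ,\quad Y-xZ\quad(x\in\Xi),\qquad Z,\quad Y-X,\quad Y-X-Z,\quad
Y-\sqrt p\,X.
\]

Define an $\cO_1$-linear category with objects $u$ and $v$, one object for
each point $a$, and one for each line $b$. All endomorphism rings are
$\cO_1$. Let $\Hom(u,v)=\cO_1^3$, and let
\[
\Hom(u,a)=\Hom(a,v)=\Hom(v,b)=\Hom(u,b)=\cO_1.
\]
Let $\Hom(a,b)=\cO_1$ if $b(a)\neq0$. All remaining groups are zero,
including $\Hom(a,b)$ when $b(a)=0$. Composition is given on generators as
follows:
\begin{itemize}
\item $u\to a\to v$ is the vector $a$;
\item a vector $w\colon u\to v$ followed by $v\to b$ is $b(w)$;
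\item $a\to v\to b$ is $1$, and $u\to a\to b$ is $b(a)$, when $b(a)\neq0$.
\end{itemize}
The only triple composites to check are $u\to a\to v\to b$, and both
bracketings give $b(a)$. Let $B_1$ be the direct sum of all the morphism
groups.

Suppose $\tilde B$ is a lift of $B$. Lift the identity morphisms to
orthogonal idempotents of $\tilde B$. This splits $\tilde B$ into free
$\Z/p^2$-modules of the same ranks as above, and we lift their bases. The
compositions $u\to a\to v$ and $u\to v\to b$ now give vectors $\tilde a$ and
linear forms $\tilde b$ on $(\Z/p^2)^3$ which have the same reductions to
$\Fp$ as $a$ and $b$. If $b(a)=0$ then the summand lifting $\Hom(a,b)$ is
zero, so associativity gives $\tilde b(\tilde a)=0$. Thus all incidences are
preserved.

From now on consider $\tilde a$ and $\tilde b$ up to units. After a change of
basis congruent to the identity mod $p$, the points $(1,0,0)$, $(0,1,0)$,
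$(0,0,1)$, $(1,1,1)$ lift to the vectors with the same coordinates. The
incidences then force the same for the lines $Z$ and $Y-X$, and so for their
common point $(1,1,0)$. For $x\in\Xi$ the point $(x,x,1)$ lifts to
$(g(x),g(x),1)$ for some $g(x)\in\Z/p^2$, with $g(0)=0$ and $g(1)=1$. The
line $X-xZ$ contains this point and $(0,1,0)$, so it lifts to $X-g(x)Z$.
Similarly $Y-yZ$ lifts to $Y-g(y)Z$. Hence $(x,y,1)$ lifts to
$(g(x),g(y),1)$.

The line $Y-X-Z$ contains $(1,1,0)$ and $(0,1,1)$, so it lifts to $Y-X-Z$. It
also contains $(j,j+1,1)$ for $0\leq j<p$, which gives $g(p)=p$. The line
$Y-\sqrt p\,X$ contains $(0,0,1)$ and $(1,\sqrt p,1)$, so it lifts to
$Y-g(\sqrt p)X$. It also contains $(\sqrt p,p,1)$, which gives
$g(\sqrt p)^2=p$. But $p$ is not a square in $\Z/p^2$.
\end{proof}

\section{Null classes over $MU$}\label{se:null}

The goal of this section is Proposition~\ref{pr:directed}, which gives an
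$MU$-null class on a directed ring that is nonzero mod $p$. We first find a
class on the algebra $B$, and then change the ring and the coefficients.

\subsection{The B\"okstedt class}
B\"okstedt \cite{Bo} proved that $\pi_*\THH^S(\Fp)=\Fp[\mu]$ with $|\mu|=2$,
and that in positive degrees $\pi_*\THH^S(\Z;\Z)$ is $\Z/i$ in degree $2i-1$
and zero in even degrees. See \cite{KN} for a published account. Write
$V_R=\THH^R(\Z;\Fp)$. This is a connective commutative ring spectrum with
$\pi_0=\Fp$, and $\pi_jV_S=0$ for $0<j<2p-1$.

The two facts in the next lemma are known; compare \cite{Bo} for (a) and
\cite{HW} for (b). We include short proofs.

\begin{lemma}\label{le:mu}
\begin{enumerate}[(a)]
\item There is a class $y\in\pi_{2p}V_S$ whose image in
$\pi_{2p}\THH^S(\Fp)$ is $\mu^p$.
\item The map $\pi_*\THH^S(\Fp)\to\pi_*\THH^{MU}(\Fp)$ is injective.
\end{enumerate}
Consequently the image $y'\in\pi_{2p}V_{MU}$ of $y$ is nonzero.
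\end{lemma}

\begin{proof}
Write $V=V_S$ and $Y=\THH^S(\Fp)$, and let $I$ be the fiber of $V\to\Fp$. By
\eqref{eq:base} there is a fiber sequence
\[
I\sm_VY\to Y\to\THH^\Z(\Fp).
\]
The second map is a ring map, and $\HH_*(\Fp;\Fp)$ is a divided power algebra
on a class of degree $2$. So $\mu^p$ maps to zero and comes from
$\pi_{2p}(I\sm_VY)$. The homotopy of $I$ begins in degree $2p-1$, and that of
the cofiber of $V\to Y$ begins in degree $2$. Therefore $I\to I\sm_VY$ is
surjective on $\pi_{2p}$. This proves (a).

For (b), let $U=\THH^S(MU;\Fp)\he\Fp\sm_{\Fp\sm MU}\Fp$. The ring
$H_*(MU;\Fp)$ is polynomial on classes of even degree, and $\pi_*U$ is
exterior on classes of odd degree; see also \cite{MS}. These classes act by
zero on $\Fp[\mu]$. By \eqref{eq:base} we have $\THH^{MU}(\Fp)\he\Fp\sm_UY$,
and the K\"unneth spectral sequence has
\[
E^2=\operatorname{Tor}^{\pi_*U}(\Fp,\Fp)\tens_{\Fp}\Fp[\mu].
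\]
This lies in even total degrees. So the spectral sequence collapses and its
edge map is injective. Finally, $y'$ maps to the image of $\mu^p$ in
$\pi_*\THH^{MU}(\Fp)$, so $y'\neq0$.
\end{proof}

The connection between lifts to $\Z/p^2$ and Shukla cohomology is studied in
\cite{BP}, and the connection with $\mu$ is used in \cite{Ma}. The point of
the next result is that $y'$ carries this information from degree $2$ to
degree $2p$, where it can be seen over $MU$.

\begin{prop}\label{pr:seed}
Let $B$ be a finite-dimensional $\Fp$-algebra with no lift to $\Z/p^2$. Then
$\HH^q(B,B)$ contains a nonzero $MU$-null class for some $q$ with
$1\leq q\leq2p+1$.
\end{prop}

\begin{proof}
Consider the restriction map
\[
\rho\colon\HH^2(B,B)\to\HH^2(\Fp,B)\iso B.
\]
It sends a square-zero extension $B\to\tilde B\to B$ to the element
$p\cdot1_{\tilde B}$ of the ideal $B$. Suppose this element were $1\in B$.
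Then multiplication by $p$ on $\tilde B$ would have both kernel and image
equal to that ideal, and $\tilde B$ would be a lift of $B$. So $1$ is not in
the image of $\rho$. Choose $\nu\in B^\vee$ which vanishes on this image and
has $\nu(1)=1$.

Put $X_R=\THH^R(B;B^\vee)$. The group $\pi_0X_R$ does not depend on $R$. The
class $[\nu]$ in it is nonzero, because it pairs nontrivially with
$1\in\HH^0(B,B)$.

We claim that $\mu\cdot[\nu]=0$ in $\pi_2X_S$. By \eqref{eq:base} the fiber
of $X_S\to X_\Z$ has no homotopy below degree $2p-1\geq3$, so we may check
this in $\pi_2X_\Z$. There the class is the image of $\mu\tens\nu$ under
\[
\HH_2(\Fp;\Fp)\tens B^\vee=\HH_2(\Fp;B^\vee)\to\HH_2(B;B^\vee).
\]
By \eqref{eq:dual} this map is dual to $\rho$, up to a unit. The claim
follows from the choice of $\nu$.

Now $y\cdot[\nu]=\mu^p\cdot[\nu]=0$ in $\pi_{2p}X_S$. By naturality,
\begin{equation}\label{eq:killed}
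y'\cdot[\nu]=0\quad\text{in }\pi_{2p}X_{MU}.
\end{equation}

Write $V=V_{MU}$, so that $X_\Z\he\Fp\sm_VX_{MU}$. Suppose that
$\pi_qX_{MU}\to\pi_qX_\Z$ is surjective for all $q\leq2p+1$. Choose a
homogeneous basis of $\pi_{\leq2p+1}X_\Z$ containing $[\nu]$, and lift it to
$X_{MU}$. This defines a map $\Phi\to X_{MU}$ from a wedge of suspensions of
$V$. Its cofiber $Q$ is connective, and $\Fp\sm_VQ$ has no homotopy in
degrees $\leq2p+1$. The lowest homotopy group of $Q$ agrees with that of
$\Fp\sm_VQ$, so the same is true of $Q$. Hence
$\pi_{2p}\Phi\to\pi_{2p}X_{MU}$ is injective. As $y'\neq0$, this contradicts
\eqref{eq:killed}.

So surjectivity fails for some $q\leq2p+1$, necessarily positive. By
\eqref{eq:dual} the map $\HH^q(B,B)\to\THH^q_{MU}(B,B)$ is not injective.
\end{proof}

\subsection{Removing torsion}
We remove torsion first from the ring and then from the coefficients. The
first step uses a flat idempotent ideal, as in almost ring theory \cite{GR}.
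The second is dimension shifting. Call a ring $\Gamma$ a \dfn{symmetric
order} if it is a lattice and $\Gamma\iso\Hom(\Gamma,\Z)$ as bimodules.

\begin{lemma}\label{le:flat}
Let $B$ be the algebra of Proposition~\ref{pr:nolift} and let
$c\in\HH^q(B,B)$ be nonzero. There is a symmetric order $\Gamma$ and a ring
map $\Gamma\to B$ along which $c$ has nonzero restriction.
\end{lemma}

\begin{proof}
For $s\geq1$ let $\cO_s=\Z[p^{1/2^s}]$, and let $\cO_\infty$ be the union of
these rings. The kernel $\mathfrak m$ of $\cO_\infty\to\Fp$ is the increasing
union of the principal ideals $(p^{1/2^s})$. It is flat and
$\mathfrak m^2=\mathfrak m$, so $\Fp\tens^L_{\cO_\infty}\Fp\he\Fp$.

Put $B_s=B_1\tens_{\cO_1}\cO_s$ for $s\leq\infty$. Since $B_\infty$ is free
over $\cO_\infty$ we have $B\he B_\infty\tens^L_{\cO_\infty}\Fp$. So the
multiplication $B\tens^L_{B_\infty}B\to B$ is an equivalence. It follows that
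\[
\THH^\Z(B_\infty;B^\vee)\he
B^\vee\tens^L_{B\tens^LB^{op}}\bigl(B\tens^L_{B_\infty}B\bigr)
\he\THH^\Z(B;B^\vee).
\]
Choose a class in $\HH_q(B;B^\vee)$ which pairs nontrivially with $c$.
Hochschild homology commutes with filtered colimits, so this class comes from
$\HH_q(B_s;B^\vee)$ for some finite $s$. Then $c$ has nonzero restriction to
$B_s$, and $B_s$ is a lattice.

Let $\Gamma$ be the trivial square-zero extension $B_s\oplus\Hom(B_s,\Z)$.
The form $\langle(a,f),(a',f')\rangle=f(a')+f'(a)$ makes it a symmetric
order. The projection $\Gamma\to B_s$ has a section, so restriction along it
is injective.
\end{proof}

\begin{lemma}\label{le:shift}
Let $\Gamma$ be a symmetric order and $M_0$ a finite bimodule killed by $p$.
Suppose $\HH^q(\Gamma,M_0)$ contains a nonzero $R$-null class, with $q\geq1$.
For $d>q$ let $M$ be the $(d-q)$th syzygy of $M_0$ in a resolution by
finitely generated free bimodules. Then $M$ is a lattice, and
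$\HH^d(\Gamma,M)$ contains an $R$-null class of order $p$ whose image in
$\HH^d(\Gamma,M/p)$ is nonzero.
\end{lemma}

\begin{proof}
Write $\Gamma^e=\Gamma\tens\Gamma^{op}$. We have
$\Gamma^e\iso\Hom(\Gamma^e,\Z)$ as $\Gamma^e$-modules, and so
\[
\HH^j(\Gamma,\Gamma^e)\iso\Ext^j_\Z(\Gamma,\Z)=0\qquad(j>0).
\]
The iterated connecting map $\HH^q(\Gamma,M_0)\to\HH^d(\Gamma,M)$ is
therefore an isomorphism. It preserves $R$-null classes by
Lemma~\ref{le:closure}(b). The bimodule $M$ is a subgroup of a lattice, so it
is a lattice. Since $\HH^d(\Gamma,M)$ is killed by $p$, the sequence
$0\to M\to M\to M/p\to0$ shows that it injects into $\HH^d(\Gamma,M/p)$.
\end{proof}

\subsection{Passing to a directed ring}
The last step is a linear version of Segal's unravelling of a category along
an ordered set \cite{Se}.

\begin{prop}\label{pr:directed}
For every $d\geq2p+2$ there are a directed ring $\Lambda$, a
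$\Lambda$-bimodule $L$ which is a lattice, and an $MU$-null class
$c\in\HH^d(\Lambda,L)$ whose image in $\HH^d(\Lambda,L/p)$ is nonzero.
\end{prop}

\begin{proof}
Combine Propositions~\ref{pr:nolift} and~\ref{pr:seed} with
Lemmas~\ref{le:flat}, \ref{le:closure}(a) and~\ref{le:shift}. We obtain a
symmetric order $\Gamma$, a bimodule $M$ which is a lattice, and a cocycle
$f\colon\Gamma^{\tens d}\to M$ whose class is $MU$-null and nonzero mod $p$.

Let $\Lambda\subset\Mat_{d+1}(\Gamma)$ consist of the upper triangular
matrices whose diagonal entries lie in $\Z$. This ring is directed. Let
$L=\Mat_{d+1}(M)$, and let $c$ be the restriction of
$\Mat_{d+1}(\Z)\tens[f]$ to $\Lambda$. It is $MU$-null by
Lemma~\ref{le:closure}. It is represented by the restriction of the cocycle
\[
\hat f(a_1x_1,\dots,a_dx_d)=f(a_1,\dots,a_d)\,x_1\cdots x_d
\qquad(a_i\in\Gamma,\ x_i\in\Mat_{d+1}(\Z)).
\]

We show that $c$ is nonzero mod $p$ by evaluating it on a cycle. Let
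$N=\Hom(M,\Fp)$. The Hochschild cochains of $\Gamma$ with values in $M/p$ are
dual to the chains of the simplicial vector space
$N\tens\Gamma^{\tens\bullet}$. So there is a $d$-cycle
\[
z=\sum w\tens a_1\tens\cdots\tens a_d
\]
on which $f$ is nonzero. The Moore complex of a simplicial abelian group
computes its homology, so we may choose $z$ with \emph{every} face equal to
zero. Write $\epsilon_{ij}$, $0\leq i,j\leq d$, for the matrix units, and set
\[
\hat z=\sum w\epsilon_{d0}\tens a_1\epsilon_{01}\tens a_2\epsilon_{12}
\tens\cdots\tens a_d\epsilon_{d-1,d}
\ \in\ \Mat_{d+1}(N)\tens\Lambda^{\tens d}.
\]
Each face of $\hat z$ is the image of the corresponding face of $z$ under a
linear map which inserts matrix units. So $\hat z$ is a cycle. The trace
pairing identifies $\Mat_{d+1}(N)$ with the dual bimodule of $L/p$, and under
this pairing $\hat f(\hat z)=f(z)\neq0$.
\end{proof}

\section{Examples of $MU$-equivalence}\label{se:examples}

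We now prove Theorem~\ref{th:main}. The dgas are obtained by gluing two
copies of $\Lambda$ along a bimodule built from $c$. Rizzardo, Symons and Van
den Bergh \cite{RSV} use a gluing of this kind, with a field of
characteristic zero in place of $\Lambda$, to produce triangulated categories
with more than one enhancement.

\subsection{The construction}\label{se:construction}
Let $d=m+1$, and take $\Lambda$, $L$ and $c$ from
Proposition~\ref{pr:directed}. Let $P_*\to\Lambda$ be the bar resolution, and
represent $c$ by a map $P_{m+1}\to L$. Define a complex of bimodules $E$ in
degrees $0,\dots,m$ by taking $E_j=P_j$ for $j<m$ and taking $E_m$ to be the
pushout of $P_m\leftarrow P_{m+1}\to L$. Then $E_m$ is an extension of a
subgroup of $P_{m-1}$ by $L$, so $E$ is a complex of lattices. There is a
triangle
\begin{equation}\label{eq:triangle}
\Sigma^mL\to E\to\Lambda\xrightarrow{\ \pm c\ }\Sigma^{m+1}L.
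\end{equation}
Let $E'=\Lambda\oplus\Sigma^mL$, with zero differential.

Fix an integer $t\geq1$. For $0\leq r\leq t$ define
\[
X_r=E^{\oplus r}\oplus(E')^{\oplus(t-r)},\qquad
T_r=\begin{pmatrix}\Lambda&X_r\\0&\Lambda\end{pmatrix}.
\]
Each $T_r$ is a directed dga whose homology is torsion-free and concentrated
in degrees $0$ and $m$. The differential of $T_0$ is zero.

\begin{lemma}\label{le:field}
For every field $F$ of characteristic $p$ there is an associative
$MU$-algebra $\tilde F$ such that $\Z\sm_{MU}\tilde F\he F$ as $\Z$-algebras.
\end{lemma}

\begin{proof}
By \cite{A}, the module $MU/p$ has an associative $MU$-algebra structure, and
$\Z\sm_{MU}MU/p\he\Fp$. So it is enough to find a ring spectrum $S_F$ with
$\Fp\sm S_F\he F$, for then we can take $\tilde F=MU/p\sm S_F$.

This is standard deformation theory; compare \cite[Section 5.2]{Ell}. Let $W$
be a Cohen ring for $F$, so that $W$ is flat over $\Z_{(p)}$ and $W/p=F$.
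Lifting a $p$-basis $\{x_i\}$ of $F$ gives a map $\Z[x_i]\to W$. The
cotangent complex $\mathbb L_{F/\Fp[x_i]}$ vanishes, because $F$ is separable
over $\Fp$ and the $dx_i$ are a basis of $\Omega_{F/\Fp}$. Hence $p$ acts
invertibly on $\mathbb L=\mathbb L_{W/\Z[x_i]}$.

Let $S[x_i]$ be the spherical monoid ring of the free commutative monoid on
the $x_i$. Its Postnikov tower consists of square-zero extensions. The
obstructions to lifting the commutative algebra $W$ up this tower lie in the
groups $\Ext_W^{j+2}(\mathbb L,W\tens\pi_jS)$ for $j\geq1$
\cite[Section 7.4]{HA}. These vanish, since $W\tens\pi_jS$ is killed by a
power of $p$. The limit $S_F$ of the lifts has $\pi_*S_F=W\tens\pi_*S$. So
$\Z\sm S_F\he W$ and $\Fp\sm S_F\he F$.
\end{proof}

\begin{prop}\label{pr:equivalent}
If $k$ is $\Z$ or a field of characteristic $p$, then the dgas $T_r\tens k$
for $0\leq r\leq t$ are all $MU$-equivalent.
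\end{prop}

\begin{proof}
Since $c$ is $MU$-null, the triangle \eqref{eq:triangle} splits over
$\Lambda\sm_{MU}\Lambda^{op}$. So $X_r\he X_0$ as modules over this ring
spectrum. Now $T_r$ is the trivial square-zero extension of
$\Lambda\times\Lambda$ by $X_r$, with the first factor acting on the left and
the second on the right. Forming a trivial square-zero extension is
functorial in the bimodule and commutes with restriction from $\Z$ to $MU$.
Hence $T_r\he T_0$ as $MU$-algebras.

For a field $F$ of characteristic $p$, Lemma~\ref{le:field} gives
equivalences of $MU$-algebras
\[
T_r\tens F\he T_r\sm_\Z(\Z\sm_{MU}\tilde F)\he T_r\sm_{MU}\tilde F.
\]
The last term depends only on the $MU$-algebra underlying $T_r$.
\end{proof}

\subsection{Telling the examples apart}
We use a bar to denote reduction mod $p$. Let $\delta(r)$ be the total
dimension of $\HH^*_{\Fp}(\bar T_r)$. It is finite because $\bar T_r$ is
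smooth and finite-dimensional.

\begin{prop}\label{pr:count}
The number of distinct values among $\delta(0),\dots,\delta(t)$ tends to
infinity with $t$.
\end{prop}

\begin{proof}
For finite-dimensional complexes $X$ and $Y$ of $\bar\Lambda$-bimodules, let
$h(X,Y)$ be the total dimension of $\Ext^*(X,Y)$ over
$\bar\Lambda^e=\bar\Lambda\tens_{\Fp}\bar\Lambda^{op}$. This algebra is the
reduction of a directed ring, so it has finite global dimension and $h(X,Y)$
is finite. Put $h_0=h(\bar\Lambda,\bar\Lambda)$.

The long exact sequences of \eqref{eq:triangle} give
$h(\bar E,Y)\leq h(\bar E',Y)$ and $h(Y,\bar E)\leq h(Y,\bar E')$ for all
$Y$. The second inequality is strict for $Y=\bar\Lambda$. Indeed, the
connecting map sends the identity to the image of $\pm c$ in
$\Ext^d(\bar\Lambda,\bar L)=\HH^d(\Lambda,L/p)$, which is nonzero. As
$\bar\Lambda$ is a summand of $\bar E'$, we get
\[
h(\bar E,\bar E)\leq h(\bar E',\bar E)<h(\bar E',\bar E').
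\]
Now consider
\[
\varphi(r)=h(\bar X_r,\bar X_r)=r^2h(\bar E,\bar E)
+r(t-r)\bigl(h(\bar E,\bar E')+h(\bar E',\bar E)\bigr)
+(t-r)^2h(\bar E',\bar E').
\]
This is a polynomial in $r$ of degree at most two, and
$\varphi(t)<\varphi(0)$. So it takes each value at most twice.

To compare $\varphi$ with $\delta$ we use the dg form of Happel's sequence
\cite{Ha}. Write $T=\bar T_r$, and let $f_1,f_2$ be the identity elements of
its two diagonal blocks. There is an exact sequence of $T$-bimodules
\[
0\to Tf_1\tens_{\bar\Lambda}\bar X_r\tens_{\bar\Lambda}f_2T\to
\bigoplus_{i=1,2}Tf_i\tens_{\bar\Lambda}f_iT\to T\to0.
\]
The first term is the upper right corner, and the middle terms are the top
row and the right column. The tensor products are derived, since $Tf_1$ and
$f_2T$ are both $\bar\Lambda$. Mapping into $T$ gives a long exact sequence
\[
\cdots\to\HH^j_{\Fp}(T)\to\HH^j_{\Fp}(\bar\Lambda)^{\oplus2}\to
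\Ext^j_{\bar\Lambda^e}(\bar X_r,\bar X_r)\to\HH^{j+1}_{\Fp}(T)\to\cdots.
\]
Therefore $|\delta(r)-\varphi(r)|\leq2h_0$. It follows that $\delta$ takes
each value at most $2(4h_0+1)$ times, and this bound is independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:count} we can choose $t$ and $r_1=0,r_2,\dots,r_n$ so
that the numbers $\delta(r_i)$ are distinct. Let $C_i=T_{r_i}$. Part (a) is
Proposition~\ref{pr:equivalent}.

Let $F$ be a field of characteristic $p$. Smoothness gives
$\HH^*_F(T_r\tens F)\iso\HH^*_{\Fp}(\bar T_r)\tens F$, which has dimension
$\delta(r)$ over $F$. This proves (b) for fields. A dg Morita equivalence
between $C_i$ and $C_j$ over $\Z$ would induce one between $\bar C_i$ and
$\bar C_j$ over $\Fp$, so (b) holds for $\Z$ as well.

For (c), let $F$ be perfect, and write $T=T_r$ and $G^*=\HH^*_\Z(T\tens F)$.
We must recover $\delta(r)$ from the graded ring $G^*$. Since $T$ is smooth,
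the Hochschild cochain complex of $T\tens F$ over $\Z$ is the derived tensor
product of those of $T$ and $F$. This equivalence is $F$-linear, with $F$
acting on the coefficients. As $F$ is perfect we have
$\mathbb L_{F/\Z}\he\Sigma F$, so $\HH_*(F;F)$ is a divided power algebra
over $F$ on a class of degree $2$. Dually, $\HH^*(F,F)$ is $F$ in each even
degree $\geq0$ and is zero otherwise. Hence
\[
\dim_FG^j=\sum_{i\geq0}\dim_{\Fp}\HH^{j-2i}_{\Fp}(\bar T).
\]
These numbers are finite, and they determine $\delta(r)$.

It remains to see that $\dim_FG^j$ depends only on the ring $G^*$. Consider
the map of $F$-algebras
\[
G^0\to H_0(T\tens F)\to F^l
\]
which evaluates a bimodule endomorphism at $1$ and then projects to the
diagonal. Suppose $z$ is in its kernel. Then $z$ acts on $H_*(T\tens F)$ as
multiplication by a nilpotent element. So $1+z$ is a quasi-isomorphism, and
hence a unit of $G^0$. Thus the kernel lies in the Jacobson radical. The
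image is a subalgebra of $F^l$, so it is a product of copies of $F$. Every
simple $G^0$-module is therefore one-dimensional over $F$, and $\dim_FG^j$ is
the length of $G^j$ as a $G^0$-module.
\end{proof}

\section{Torsion-free homology in low degrees}\label{se:small}

This section proves Theorem~\ref{th:sharp}. We begin with the example
required for part (b).

\begin{example}\label{ex:small}
Recall from \cite[3.15, 5.1]{DS} that $\HH^*(\Fp,\Fp)=\Fp[\sigma]$, where
$\sigma$ classifies the extension $\Z/p^2\to\Fp$, and that $\sigma^p$ is
$S$-null. Let $\Gamma=\Z[\sqrt p]$. It is a symmetric order, by the form
which takes the coefficient of $\sqrt p$ in a product. Since
$\Gamma/p=\Fp[x]/(x^2)$, restriction along $\Gamma\to\Fp$ is a ring map
\[
\Fp[\sigma]\to\HH^*(\Gamma,\Fp)\iso\Ext^*_{\Fp[x]/(x^2)}(\Fp,\Fp)=\Fp[\tau],
\qquad|\tau|=1.
\]
The map $\Gamma\to\Fp$ does not lift to $\Z/p^2$, so $\sigma$ has nonzero
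image. The target is a domain, so $\sigma^p$ has nonzero image too.

Let $M$ be the kernel of $\Gamma\tens\Gamma\to\Fp$, a lattice of rank $4$.
Lemma~\ref{le:shift} gives an $S$-null class $c\in\HH^{2p+1}(\Gamma,M)$ of
order $p$. By \cite[Sections 3 and 4]{DS}, this class corresponds to a map
$\Gamma\to\Gamma\vee\Sigma^{2p}M$ in the homotopy category of dgas over
$\Gamma$, and the zero class corresponds to the inclusion. Let $C$ be the
homotopy pullback of these two maps. It has $H_0=\Gamma$, $H_{2p-1}=M$ and no
other homology. Let $D=\Gamma\vee\Sigma^{2p-1}M$ be the dga obtained in the
same way from the zero class. Since $c$ is $S$-null, the two maps are
homotopic as maps of ring spectra over $\Gamma$. So $C$ and $D$ are
topologically equivalent.

The map $D\to H_0(D)$ has a section in the homotopy category of dgas, and
this property is invariant under quasi-isomorphism. A section of
$C\to\Gamma$ would give a homotopy over $\Gamma$ between the two maps
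defining $C$, and would force $c=0$. So $C$ and $D$ are not quasi-isomorphic.
The same argument applies after localizing at $p$, because $c$ remains
nonzero in
$\HH^{2p+1}(\Gamma_{(p)},M_{(p)})=\HH^{2p+1}(\Gamma,M)_{(p)}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Only (a) remains. Let $C$ and $D$ be as in the statement. Put $s=2p-2$ in the
local case and $s=2$ in the integral case.

The action map $\Z\sm C\to C$ is a map of $\Z$-algebras, and it is split
surjective on homotopy. Its fiber is $I\sm_\Z C$, where $I$ is the fiber of
$\Z\sm\Z\to\Z$. The homotopy groups of $I$ are finite, and for each prime
$\ell$ they have no $\ell$-torsion below degree $2\ell-2$. So the action map
is an isomorphism on homotopy below degree $s$, and its kernel in degree $s$
is torsion. As $H_s(C)$ is torsion-free, that kernel is the whole torsion
subgroup. The same holds for $D$.

A topological equivalence gives an equivalence $\Z\sm C\he\Z\sm D$ of
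$\Z$-algebras. Let $A$ be a non-negatively graded cofibrant dga representing
both. After truncating, we may assume that $C$ and $D$ vanish outside degrees
$0,\dots,s$. The action maps are then represented by maps of dgas
$C\leftarrow A\to D$.

Let $J\subset A$ be spanned by all elements of degree greater than $s$,
together with the $s$-cycles whose homology class is torsion. This is a
differential ideal. Both maps kill $J$, since the $s$-cycles of $C$ and $D$
are the torsion-free groups $H_s(C)$ and $H_s(D)$. The homology of $A/J$ is
that of $A$ below degree $s$, is $H_s(A)$ modulo torsion in degree $s$, and
is zero above. Hence $C\leftarrow A/J\to D$ are quasi-isomorphisms. In the
local case, tensoring with $\Z_{(p)}$ makes them maps of $\Z_{(p)}$-dgas.
\end{proof}

\section{Ground rings and model categories}\label{se:ground}

We finish with the consequences for module categories. The Tilting Theorem
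\cite[7.2]{DS} says that the model categories of $C$-modules and $D$-modules
are Quillen equivalent exactly when $D$ is topologically equivalent to the
derived endomorphism dga of a compact generator for $C$. They are additively
Quillen equivalent exactly when $D$ is quasi-isomorphic to such a dga.

\begin{proof}[Proof of Corollary~\ref{co:ground}]
Suppose $k$ is a $\Q$-algebra. Then (2) follows from \cite[1.7]{DS}. So does
(3), by the Tilting Theorem, because the endomorphism dgas involved are
$\Q$-dgas.

Suppose $k$ is not a $\Q$-algebra. Then some prime $p$ is not a unit in $k$,
so $k$ maps to a perfect field $F$ of characteristic $p$. Regard the dgas
$C_1\tens F$ and $C_2\tens F$ of Theorem~\ref{th:main} as $k$-dgas. By parts
(a) and (c) of that theorem and the Tilting Theorem, they violate both (2)
and (3).

Theorem~\ref{th:main} answers Question 2 in positive characteristic. Let
$F\neq\Q$ have characteristic zero; here ordinary rings suffice. Choose
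$a\in F\setminus\Q$ and two embeddings $\alpha,\beta$ of $F$ into an
algebraically closed field $K$ with $\alpha(a)\neq\beta(a)$. Choose
$\lambda\in K$ with $\lambda+\lambda^{-1}=\alpha(a)$, and let
\[
A=K\langle x,y\rangle/(x^2,\ y^2,\ xy-\lambda yx),
\]
with radical $J$. Multiplication $J/J^2\times J/J^2\to J^2$ is a
nondegenerate bilinear form over $A/J=K$. If $G$ is its Gram matrix, the
trace of $G^{-1}G^{\mathsf T}$ is independent of the choice of bases and
equals $\lambda+\lambda^{-1}$. So every ring automorphism of $A$ fixes the
element $\alpha(a)$ of $A/J$. The two $F$-algebra structures on $A$ given by
$\alpha$ and $\beta$ are therefore not isomorphic, although their underlying
rings are equal.
\end{proof}

If smoothness and properness are dropped, the families can be made
uncountable.

\begin{cor}
There are $2^{\aleph_0}$ dgas with torsion-free homology which are all
$MU$-equivalent and are pairwise not quasi-isomorphic. There are also
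$2^{\aleph_0}$ dgas over $\Fp$ which are all $MU$-equivalent and are pairwise
not quasi-isomorphic over $\Z$.
\end{cor}

\begin{proof}
Let $k$ be $\Z$ or $\Fp$. For each $m\geq2p+1$ choose one of the two dgas
$C_1\tens k$ and $C_2\tens k$ constructed for that $m$, and let $A$ be the
product of the chosen dgas. All such products are $MU$-equivalent.

In each factor, a central idempotent of $H_0$ commutes with the $e_i$ and so
is a sum of some of them. By the construction in (\ref{se:construction}) we
have $e_iH_0e_l\neq0$ for every $i$, so this sum is $0$ or $1$. The unit $e$
of the $m$th factor is thus the only primitive central idempotent of $H_0(A)$
which acts nontrivially on $H_m(A)$. That factor is the derived endomorphism
dga of $eA$. So the quasi-isomorphism type of $A$ determines that of every
factor, and by Theorem~\ref{th:main} it determines all the choices.
\end{proof}

\end{document}
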